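\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
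\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Hydrodynamic limit, initial layer and instability for kinetic flocking models of Cucker-Smale type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aceves-S\'anchez, Bostan, Carrillo and Degond formally derived a fluid system from a kinetic model with self-propulsion, alignment and noise. We prove this limit, locally in time and with an error of order $\eps$, in every dimension, for every noise intensity and for a general confining potential. The initial data are analytic in space and may be far from local equilibrium, provided that their mean velocity does not vanish in the initial layer. We show that this layer can rotate the orientation whenever the potential is not quadratic, so that the initial condition of the formal limit has to be corrected. We also show that analyticity cannot be dropped in this generality. For a suitable potential the uniform flock is unstable, and uniform convergence fails for an initial datum which belongs to every Gevrey class of order greater than one.
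\end{abstract}

\section{Introduction}

Kinetic equations for self-propelled particles which align with their neighbors conserve mass but not momentum. Their fluid limits therefore cannot be read from conservation laws. Degond and Motsch \cite{DM} found the limit of the Vicsek model by introducing generalized collision invariants, see also \cite{DY,DFL}. We study the model of Aceves-S\'anchez, Bostan, Carrillo and Degond \cite{ABCD}, in which the speed is not constrained. The particle density solves
\begin{equation}\label{kin}
\partial_t f^\eps+v\cdot\nabla_x f^\eps=\frac1\eps Q(f^\eps),\qquad f^\eps(0)=\fin,\qquad (x,v)\in\R^d\times\R^d,
\end{equation}
where $d\ge2$, $\sigma>0$, $0<\eps\le1$ and
\[
Q(f)=\Div_v\{\sigma\nabla_vf+f(v-\Omega[f])+f\nabla_vV(|v|)\}.
\]
Here $\rho[f]=\int f\dd v$ is the concentration, $J[f]=\int vf\dd v$ is the flux, and $\Omega[f]=J[f]/|J[f]|$ is the orientation, with $\Omega[f]=0$ if $J[f]=0$. Our only hypothesis on the potential is
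\begin{equation}\label{H}
U(v):=\frac{|v|^2}2+V(|v|)\in C^\infty(\R^d),\qquad \liminf_{r\to\infty}\frac{V'(r)}r>-1 .
\end{equation}
It holds for all the self-propulsion potentials $V_{\alpha,\beta}(r)=\beta r^4/4-\alpha r^2/2$, $\alpha,\beta>0$.

The equilibria of $Q$ are the multiples of the probability densities $M_\Omega\propto e^{-(U(v)-v\cdot\Omega)/\sigma}$, $\Omega\in\sph\cup\{0\}$. Theorem 1.1 of \cite{ABCD} states that the leading term of a formal Hilbert expansion of $f^\eps$ is $\rho M_\Omega$, where
\begin{equation}\label{SOH}
\partial_t\rho+\Div_x(c_1\rho\Omega)=0,\qquad
\partial_t\Omega+c_2(\Omega\cdot\nabla_x)\Omega+\sigma(I_d-\Omega\otimes\Omega)\frac{\nabla_x\rho}\rho=0,
\end{equation}
with initial data $(\rho[\fin],\Omega[\fin])$, for any smooth $\fin$ with nonvanishing orientation. The constants $c_1,c_2$ are recalled in \eqref{c12}.

The closest rigorous work is that of Jiang, Luo and Zhang \cite{JLZ}, which follows \cite{JXZ,JLZ20} on models with velocities on the sphere. Their theorem is set in Sobolev spaces and is stated for $d=3$, $\sigma=1$ and $V=V_{\alpha,\beta}$. It requires
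\[
\alpha>4^3\big(c_1^{-1}\lambda_0^{-1}\beta^{1/2}(d+2)^{3/2}+1\big),
\]
where $\lambda_0$ is a Poincar\'e constant. It also requires well-prepared data, which agree with the Hilbert expansion up to $O(\eps^2)$. We remove the restrictions on the potential and on the preparation of the data. In exchange we assume analyticity in $x$, and we prove that under \eqref{H} alone this assumption cannot be replaced by any Sobolev or Gevrey regularity.

Let $X_0=L^2(M_0^{-1}\dd v)$, with norm $\|\cdot\|_0\ge\|\cdot\|_{L^1}$. For general data, the first stage of the evolution is governed by the homogeneous equation $\partial_\tau g=Q(g)$, $\tau=t/\eps$. We denote by $\cG_\tau g$ its solution with initial value $g\in X_0$, which is defined as long as the flux stays away from zero. The notion of solution of \eqref{kin} is specified in Section \ref{prel}.

\begin{theorem}\label{T1}
Assume \eqref{H}, and let $\fin\ge0$ satisfy the following conditions.
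\begin{itemize}
\item[a)] The map $x\mapsto\fin(x,\cdot)$ extends to a bounded holomorphic map from a strip $\{z\in\CC^d:|\im z|<\delta_0\}$ to $X_0$.
\item[b)] The solutions $\cG_\tau\fin(x)$ are global and $\inf_{\tau\ge0,\,x\in\R^d}|J[\cG_\tau\fin(x)]|>0$.
\end{itemize}
Then $\cG_\tau\fin(x)$ converges, as $\tau\to\infty$, to an equilibrium with orientation $\Omega_\infty[\fin(x)]\in\sph$, and there are $T,\eps_0,\gamma>0$ with the following properties. The system \eqref{SOH} has an analytic solution on $[0,T]\times\R^d$ with
\begin{equation}\label{IC}
\rho(0,x)=\rho[\fin(x)],\qquad\Omega(0,x)=\Omega_\infty[\fin(x)].
\end{equation}
For $\eps\le\eps_0$ the problem \eqref{kin} has a unique solution $f^\eps$ on $[0,T]$, and $f^\eps\ge0$. Setting $f_L(\tau,x)=\cG_\tau\fin(x)-(\rho M_\Omega)(0,x)$, we have for all $n\ge0$, $t\in[0,T]$, $\tau\geq0$ and $x\in\R^d$
\begin{equation}\label{est}
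\big\|\nabla_x^n\big(f^\eps(t,x)-(\rho M_\Omega)(t,x)-f_L(t/\eps,x)\big)\big\|_0\le C_n\eps,\qquad
\|\nabla_x^nf_L(\tau,x)\|_0\le C_ne^{-\gamma\tau}.
\end{equation}
\end{theorem}

No smallness is assumed. Condition b) is the nonvanishing orientation hypothesis of \cite{ABCD}, imposed uniformly and throughout the layer. By Lemma \ref{free} it holds as soon as
\begin{equation}\label{suff}
\sup_x\cF(\fin(x))<0,\qquad \cF(g):=\sigma\int g\log\frac g{\rho[g]M_0}\dd v-|J[g]| .
\end{equation}
The initial condition \eqref{IC} agrees with that of \cite{ABCD} for local equilibria, but not in general.

\begin{theorem}\label{T2}
Assume \eqref{H}. If $V'(r)/r$ is constant, then $\Omega_\infty[\fin]=\Omega[\fin]$ for all the data of Theorem \ref{T1}. Otherwise, and in particular for every $V_{\alpha,\beta}$, there is for each $\Omega\in\sph$ a function $g\in C_c^\infty(\R^d)$ such that, for all small $s\ne0$, the datum $\fin=M_\Omega+sg$ satisfies the hypotheses of Theorem \ref{T1} and $\Omega_\infty[\fin]\ne\Omega[\fin]$.
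\end{theorem}

Our last result concerns the role of condition a).

\begin{theorem}\label{T3}
For every $d\ge2$ and $\sigma>0$ there are a potential $V\in C_c^\infty((0,\infty))$ and a datum $\fin\ge0$ satisfying \eqref{suff}, with the following properties. The function $\fin-M_{e_1}$ belongs to $C_c^\infty(\R^{2d})$, vanishes at $x=0$, and is of Gevrey class $s$ in $x$ for every $s>1$. There are $\eta_0>0$ and positive sequences $\eps_j,t_j,R_j\to0$, with $t_j/\eps_j\to\infty$, such that any solution of \eqref{kin} on $[0,t_j]$ with $\eps=\eps_j$ satisfies
\[
\esssup_{|x|\le R_j}\|f^{\eps_j}(t_j,x)-M_{e_1}\|_{L^1(\dd v)}\ge\eta_0 .
\]
\end{theorem}

For this datum, a continuous solution of \eqref{SOH}, \eqref{IC} is close to $(1,e_1)$ near $(t,x)=(0,0)$. Hence \eqref{est} fails on every time interval $[0,T]$, even for $n=0$ and with $o(1)$ in place of $C_0\eps$. The potential of Theorem \ref{T3} is not quartic, and we leave open whether analyticity can be dropped for all the potentials $V_{\alpha,\beta}$. Stability results for constant states of related models can be found in \cite{MSW,BF}.

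The main difficulty is that the linearization of $Q$ is not symmetric in the spaces where transport is skew-symmetric. We use the energy method only to control a strong norm by a weak one, and we control the weak norm through the collision dynamics at a fixed complex position. Several tools are borrowed. Analytic spaces were used for the Euler limit of the Boltzmann equation by Nishida \cite{Nis}, and for its initial layer by Ukai and Asano \cite{UA}. The use of a truncated expansion and our weighted analytic norm follow Caflisch \cite{Caf80,Caf90}. The free energy argument is modeled on the case of the sphere \cite{DFL,FKM}. The passage from linear to nonlinear instability follows Guo and Strauss \cite{GS}, and its use against a singular limit follows \cite{Gre,HH}.

The paper proceeds as follows. Section \ref{prel} contains the functional setting and the spectral properties of the linearized operator. In Section \ref{layer} we identify the initial orientation and prove Theorem \ref{T2}. Theorem \ref{T1} is proved in Section \ref{limit} and Theorem \ref{T3} in Section \ref{inst}.

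\section{Preliminaries}\label{prel}

All spaces are complex, and $\xi\cdot\zeta=\sum\xi_i\zeta_i$ is bilinear. Let $Ag=-\sigma\Div_v(M_0\nabla_v(g/M_0))$. This is a nonnegative self-adjoint operator in $X_0$ with form domain $X_1=\{g:g/M_0\in H^1(M_0\dd v)\}$. We denote by $X_{-1}$ the dual of $X_1$ with pivot $X_0$, and we set $\|g\|_j=\|(1+A)^{j/2}g\|_0$. The space $C_c^\infty$ is dense in each $X_j$, and
\begin{equation}\label{interp}
\|g\|_0^2\le\|g\|_{-1}\|g\|_1,\qquad \|e^{-\tau A}\|_{X_{-1}\to X_0}\le C(1+\tau^{-1/2}).
\end{equation}

\begin{lemma}\label{spaces}
Multiplication by $v_i$ is bounded from $X_1$ to $X_0$ and from $X_0$ to $X_{-1}$. The derivative $\partial_{v_i}$ is bounded from $X_0$ to $X_{-1}$. The embedding $X_1\subset X_0$ is compact.
\end{lemma}

\begin{proof}
By \eqref{H} we have $v\cdot\nabla U\ge c|v|^2-C$ with $c>0$. For $h\in C_c^\infty$,
\[
\int (v\cdot\nabla U)|h|^2M_0\dd v=\sigma\int\big(d|h|^2+2\re\,\bar h\,v\cdot\nabla h\big)M_0\dd v .
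\]
Young's inequality gives $\||v|g\|_0\le C\|g\|_1$. Duality gives the second bound, and Rellich's theorem gives compactness. Finally, the pairing of $\partial_{v_i}g$ with $hM_0$ is $-\int g\,\partial_{v_i}\bar h\dd v$.
\end{proof}

The moments $\rho[\cdot]$ and $J[\cdot]$ are continuous on $X_{-1}$. We write
\[
Q(g)=-Ag+N(g),\qquad N(g)=-\Omega[g]\cdot\nabla_vg .
\]
With $\Omega[g]=J[g]/\sqrt{J[g]\cdot J[g]}$, the map $N$ is holomorphic from $\{g\in X_0:\re(J[g]\cdot J[g])>0\}$ to $X_{-1}$.

Let $\varphi(x)=\exp(-\sqrt{1+|x|^2})$. By a \emph{solution} of \eqref{kin} on $[0,T]$ we mean a real distributional solution $f$ such that $\varphi f\in C([0,T];L^2_x(X_0))\cap L^2(0,T;L^2_x(X_1))$.

Given an integer $m\ge0$ and a weight $w(x)>0$ with $|\nabla w|\le w/\eps$, let $Y_j$ be the space with norm $|g|_j^2=\sum_{n\le m}\int w^2\|\nabla_x^ng\|_j^2\dd x$.

\begin{lemma}\label{energy}
Let $\mathcal B(t,x):X_0\to X_{-1}$ be linear operators which are uniformly bounded together with their $x$-derivatives of order at most $m$. For $g(0)\in Y_0$ and $S\in L^2(0,T;Y_{-1})$, the equation
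\[
\partial_tg+v\cdot\nabla_xg=\eps^{-1}(-A+\mathcal B)g+S
\]
has a unique solution in $C([0,T];Y_0)\cap L^2(0,T;Y_1)$. With $C$ independent of $\eps$ and $w$,
\begin{equation}\label{en}
\eps\frac{\mathrm d}{\mathrm dt}|g|_0^2+|g|_1^2\le C|g|_{-1}^2+C\eps^2|S|_{-1}^2 .
\end{equation}
The same holds for periodic functions, with $w=1$.
\end{lemma}

\begin{proof}
Take the scalar product with $\eps g$ in $Y_0$. After an integration by parts in $x$, Lemma \ref{spaces} bounds the transport term by $C|g|_0|g|_1$. Thus
\[
\frac\eps2\frac{\mathrm d}{\mathrm dt}|g|_0^2+|g|_1^2\le C|g|_0|g|_1+\eps|S|_{-1}|g|_1,
\]
and \eqref{en} follows from \eqref{interp}. To justify the computation and the continuity in time, regard $\eps^{-1}\mathcal Bg$ as a source and mollify in $x$. For existence, project on the first eigenfunctions of $A$. This gives symmetric hyperbolic systems with constant principal part, whose solutions satisfy \eqref{en} uniformly, and we take a weak limit.
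\end{proof}

\begin{lemma}\label{stab}
Let $f,\tilde f$ be solutions of the equation in \eqref{kin}, with $\|\tilde f\|_0\le b$ and $|J[\tilde f]|\ge1/b$ everywhere. For $m=0$ and $w=\varphi((x-x_0)/\eps)$ we have $|(f-\tilde f)(t)|_0\le e^{Ct/\eps}|(f-\tilde f)(0)|_0$, where $C$ depends only on $b,d,\sigma,V$.
\end{lemma}

\begin{proof}
We have $|\Omega[f]|\le1$ and $|\Omega[f]-\Omega[\tilde f]|\le2b|J[f-\tilde f]|$. Hence $\|N(f)-N(\tilde f)\|_{-1}\le C\|f-\tilde f\|_0$, and we apply \eqref{en} with $\mathcal B=0$.
\end{proof}

We now recall what we need from \cite{ABCD}. Fix $\Omega\in\sph$. Write $\av h=\int hM_\Omega\dd v$ and $\cA h=-\sigma M_\Omega^{-1}\Div_v(M_\Omega\nabla_vh)$. As in Lemma \ref{spaces}, $\cA$ has compact resolvent in $L^2(M_\Omega\dd v)$, and its kernel consists of the constants. For $W\cdot\Omega=0$, let $\psi_W\in H^1(M_\Omega\dd v)$ be the solution of $\cA\psi_W=v\cdot W$, $\av{\psi_W}=0$. The \emph{collision invariants} are the linear combinations of $1$ and the $\psi_W$. For a real unit vector $W\perp\Omega$,
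\begin{equation}\label{c12}
c_1=\av{v\cdot\Omega}=\frac{\av{(v\cdot W)^2}}\sigma>0,\qquad
c_2=\frac{\av{(v\cdot\Omega)(v\cdot W)\psi_W}}{\av{(v\cdot W)\psi_W}} .
\end{equation}
By \cite[Section 5.1]{ABCD}, smooth fields $\rho>0$, $\Omega\in\sph$ solve \eqref{SOH} if and only if, at each $(t,x)$, the function $(\partial_t+v\cdot\nabla_x)(\rho M_\Omega)$ has zero integral against all collision invariants.

The integral $\int M_0e^{v\cdot\zeta/\sigma}\dd v$ is an entire function of $\zeta\cdot\zeta$. Let $Z$ be its value when $\zeta\cdot\zeta=1$. Then $M_\Omega=Z^{-1}M_0e^{v\cdot\Omega/\sigma}$ makes sense for complex $\Omega$ with $\Omega\cdot\Omega=1$, and it still has mass $1$ and flux $c_1\Omega$. Thus $Q(\rho M_\Omega)=0$ if $|\arg\rho|<\pi/4$. The linearization $\cL_\Omega=\mathrm dQ(\rho M_\Omega)$ is
\[
\cL_\Omega g=-Ag-\Omega\cdot\nabla_vg-c_1^{-1}(I_d-\Omega\otimes\Omega)J[g]\cdot\nabla_vM_\Omega .
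\]
We view it as an operator in $X_{-1}$ with domain $X_1$. Since $\cL_\Omega+A$ is bounded from $X_0$ to $X_{-1}$, the operator $\cL_\Omega$ has compact resolvent and generates an analytic semigroup. For real $\Omega$, \eqref{c12} gives
\begin{equation}\label{fact}
\cL_\Omega(hM_\Omega)=-M_\Omega\,\cA(h-\Pi h),
\end{equation}
where $\Pi$ is the orthogonal projection of $L^2(M_\Omega\dd v)$ on $\{v\cdot W:W\cdot\Omega=0\}$. To pass between the weights $M_0$ and $M_\Omega$ we use the space $\cS=\{g:e^{a|v|}g\in X_1\text{ for all }a>0\}$. If $g\in\cS$, then $g/M_\Omega\in H^1(M_\Omega\dd v)$.

\begin{lemma}\label{agmon}
If $\Omega\in\sph$, $\lambda\in\CC$, $g\in X_1$ and $(\cL_\Omega-\lambda)g\in\cS$, then $g\in\cS$.
\end{lemma}

\begin{proof}
Let $\zeta=e^{a\min(|v|,n)}$ and test the equation with $\zeta^2g$. We have $|\nabla\zeta|\le a\zeta$, and the nonlocal term is the divergence of a field with components in $\cS$. Hence $\|\zeta g\|_1^2\le C\|\zeta g\|_0^2+C$, uniformly in $n$. By Lemma \ref{spaces}, $\|\zeta g\|_0\le CR^{-1}\|\zeta g\|_1+e^{aR}\|g\|_0$. Choose $R$ large and let $n\to\infty$.
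\end{proof}

\begin{proposition}\label{spec}
There are $r_*,\tau_0>0$ such that the following holds on $\Sigma=\{\Omega\in\CC^d:\Omega\cdot\Omega=1,\ |\im\Omega|<r_*\}$.
\begin{enumerate}
\item Zero is a semisimple eigenvalue of $\cL_\Omega$, with eigenspace $\{(a+v\cdot W)M_\Omega:a\in\CC,\ W\cdot\Omega=0\}$. The spectral projection $P_\Omega$ and the reduced inverse $\cL_\Omega^{-1}(I-P_\Omega)$ are bounded holomorphic functions of $\Omega$, as operators from $X_{-1}$ to $X_1$.
\item The operator $e^{\tau_0\cL_\Omega}(I-P_\Omega)$ has norm at most $1/4$ in $X_0$ and in $X_{-1}$.
\item For real $\Omega$ and $g\in\cS$, we have $P_\Omega g=0$ if and only if $g$ has zero integral against all collision invariants.
\end{enumerate}
\end{proposition}

\begin{proof}
Let first $\Omega$ be real. An eigenfunction $hM_\Omega$ with eigenvalue $\lambda$ lies in $\cS$, and \eqref{fact} gives
\[
\lambda\av{|h-\Pi h|^2}=-\sigma\av{|\nabla(h-\Pi h)|^2}.
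\]
If $h-\Pi h$ is constant, then $\lambda=0$ by \eqref{fact}. Otherwise $\lambda<0$. This identifies the kernel.

If $g=hM_\Omega\in X_1$ and $\cL_\Omega g\in\cS$, then $g\in\cS$ and
\[
\int\cL_\Omega g\dd v=0,\qquad\int\psi_W\cL_\Omega g\dd v=-\av{(v\cdot W)(h-\Pi h)}=0 .
\]
On the other hand, a nonzero element of the kernel cannot annihilate all collision invariants, since $\av{(v\cdot W)\overline{\psi_W}}=\sigma\av{|\nabla\psi_W|^2}$. Hence zero is semisimple. Statement 3 follows from the same two facts, on writing $g=P_\Omega g+\cL_\Omega g_1$ with $g_1\in X_1$.

The semigroup is analytic and the spectrum is discrete, so $e^{\tau\cL_\Omega}(I-P_\Omega)$ decays exponentially from $X_{-1}$ to $X_0$. By rotation invariance, one $\tau_0$ gives statement 2, with $1/8$, for all real $\Omega$. For small $r_*$, statement 2 follows by continuity. Moreover, the Riesz projection along a small circle around zero is holomorphic on $\Sigma$ and has rank $d$. Differentiating $Q(\rho M_\Omega)=0$ shows that the $d$-dimensional space in statement 1 lies in the kernel. It is therefore the range of this projection, and the reduced inverse is $(\cL_\Omega-P_\Omega)^{-1}(I-P_\Omega)$.
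\end{proof}

\section{Identification of the initial orientation}\label{layer}

By \eqref{interp} and the contraction principle, the equation
\begin{equation}\label{mild}
\cG_\tau g=e^{-\tau A}g+\int_0^\tau e^{-(\tau-s)A}N(\cG_sg)\dd s
\end{equation}
defines a local semiflow on the domain of $N$, which is holomorphic in $g$, see \cite[Chapter 3]{Hen}. The solutions are locally square integrable in time with values in $X_1$. Mass is conserved, and testing with the negative part shows that nonnegativity is preserved.

\begin{lemma}\label{free}
Let $g\ge0$, and write $\cG_\tau g=hM_0$ and $\Omega=\Omega[\cG_\tau g]$. As long as the solution exists, $\|\cG_\tau g\|_0\le C\|g\|_0$ and
\begin{equation}\label{diss}
\cF(\cG_\tau g)+\int_0^\tau\!\!\int_{\{h>0\}}\frac{|\sigma\nabla_vh-h\Omega|^2}h\,M_0\dd v\dd s=\cF(g).
\end{equation}
If $\cF(g)<0$, the solution is global and $|J[\cG_\tau g]|\ge-\cF(g)$.
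\end{lemma}

\begin{proof}
Since $|\Omega|=1$, the energy estimate gives $\frac{\mathrm d}{\mathrm d\tau}\|\cG_\tau g\|_0^2+\|\cG_\tau g\|_1^2\le C\|\cG_\tau g\|_0^2$. The compactness of $X_1\subset X_0$ gives $\|\cdot\|_0\le\eta\|\cdot\|_1+C_\eta\|\cdot\|_{L^1}$ for every $\eta>0$. The first bound follows from the conservation of mass.

The equation reads $M_0\partial_\tau h=\Div_v(M_0(\sigma\nabla_vh-h\Omega))$, and $\frac{\mathrm d}{\mathrm d\tau}|J|=\Omega\cdot\frac{\mathrm d}{\mathrm d\tau}J$. Multiplying by $\sigma\log(h+\eta)-v\cdot\Omega$, integrating, and letting $\eta\to0$ yields \eqref{diss}. Relative entropy is nonnegative, so $|J|\ge-\cF(g)$. If this number is positive, the two bounds allow the solution to be continued for all times.
\end{proof}

Note that $\cF(\rho M_\Omega)=-\sigma\rho\log Z<0$ for $\rho>0$ and $\Omega\in\sph$, since $Z=\int\cosh(v\cdot\Omega/\sigma)M_0\dd v>1$.

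For $b>0$, let $\cK_b$ be the set of $g\ge0$ whose solution is global and satisfies $\|\cG_\tau g\|_0\le b$ and $|J[\cG_\tau g]|\ge1/b$ for all $\tau\ge0$. This set is closed and invariant. The map $N$ and each of its derivatives are bounded on a complex neighborhood of $\cK_b$ of uniform radius. Under the hypotheses of Theorem \ref{T1}, all the $\fin(x)$, $x\in\R^d$, lie in one set $\cK_b$.

\begin{proposition}\label{relax}
Let $\gamma=(\log2)/\tau_0$. For every $b$ there are $r,C>0$ such that the semiflow is global on the complex $r$-neighborhood of $\cK_b$ in $X_0$, and satisfies there
\[
\|\cG_\tau g-\rho[g]M_{\Omega_\infty[g]}\|_0\le Ce^{-\gamma\tau},
\]
where $\Omega_\infty$ is a holomorphic map with values in $\Sigma$.
\end{proposition}

\begin{proof}
We first prove the assertion near a real equilibrium $g_*$ with nonzero flux. The complex equilibria near $g_*$ form a manifold whose tangent space at $\bar g=\rho M_\Omega$ is the range of $P_\Omega$. For small $u\in X_0$,
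\[
\cG_{\tau_0}(\bar g+u)=\bar g+P_\Omega u+e^{\tau_0\cL_\Omega}(I-P_\Omega)u+O(\|u\|_0^2),
\]
and $\bar g+P_\Omega u$ is within $O(\|u\|_0^2)$ of an equilibrium $\bar g'$. By Proposition \ref{spec},
\[
\cG_{\tau_0}(\bar g+u)=\bar g'+u',\qquad\|u'\|_0\le\tfrac12\|u\|_0,\qquad\|\bar g'-\bar g\|_0\le C\|u\|_0 .
\]
Starting close enough to $g_*$, we can iterate this indefinitely. We obtain uniform convergence to an equilibrium at rate $\gamma$. The limit is holomorphic in the datum, being a uniform limit of holomorphic maps.

Next, \eqref{mild} shows that $\cG_1\cK_b$ is bounded in the domain of $A^{1/4}$. Its closure is therefore a compact subset of $\cK_b$. Let $g\in\cK_b$. Since $\cF$ is bounded below on $\cK_b$, \eqref{diss} and the Cauchy-Schwarz inequality give times $\tau_n\to\infty$ at which $\int|\sigma\nabla_vh-h\Omega|M_0\dd v\to0$. Along a subsequence, $\cG_{\tau_n}g$ converges in $X_0$ to some $g_*=h_*M_0\in\cK_b$ with $\sigma\nabla_vh_*=h_*\Omega[g_*]$. Thus $g_*$ is an equilibrium with nonzero flux. By the first step and the continuity of $\cG_{\tau_n}$, the assertion holds near $g$.

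By compactness it holds on a uniform neighborhood of $\cG_1\cK_b$. We conclude because the maps $\cG_\tau$, $\tau\le1$, are defined and uniformly Lipschitz on a uniform neighborhood of $\cK_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\nabla U=av$, the flux satisfies $J'=\rho J/|J|-aJ$, so its direction is constant.

Conversely, fix $\Omega\in\sph$. For real $g\in C_c^\infty$ and small $s$, the function $M_\Omega+sg$ is nonnegative and satisfies \eqref{suff}. Suppose that for every such $g$ we have $\Omega_\infty[M_\Omega+sg]=\Omega[M_\Omega+sg]$ along a sequence of nonzero $s\to0$. By Cauchy's formula, the differential of $\lim_{\tau\to\infty}\cG_\tau$ at $M_\Omega$ is $\lim e^{\tau\cL_\Omega}=P_\Omega$. Differentiating at $s=0$ we find
\[
W\cdot J[P_\Omega g]=W\cdot J[g],\qquad W\perp\Omega .
\]
By density this holds for all $g\in X_{-1}$. Applying it to $\cL_\Omega g$, with $g\in C_c^\infty$, gives
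\[
0=W\cdot J[\cL_\Omega g]=\int\Big(\frac1{c_1}-1-\frac{V'(|v|)}{|v|}\Big)(v\cdot W)\,g\dd v .
\]
Therefore $V'(r)/r$ is constant.
\end{proof}

\section{Hydrodynamic limit}\label{limit}

In this section $\fin$ is as in Theorem \ref{T1}. We write $z=x+iy$.

\subsection{The approximate solution}

By Proposition \ref{relax}, the data \eqref{IC} are bounded and holomorphic in a strip, and $\rho(0,x)\ge1/(bc_1)$ for real $x$. The Cauchy-Kovalevskaya theorem applies with uniform constants at all real points. It gives a bounded holomorphic solution of \eqref{SOH} for $|t|<2\delta$, $|y|<2\delta$, which is real for real arguments. The function $\Omega\cdot\Omega-1$ solves a linear homogeneous equation with zero data, so it vanishes. We decrease $\delta\le1$ finitely many times below, independently of $\eps$. In particular, we may assume that $\Omega$ takes values in $\Sigma$.

Let $f_0=\rho M_\Omega$. By statement 3 of Proposition \ref{spec}, $P_\Omega(\partial_t+v\cdot\nabla_x)f_0=0$ for real arguments, and hence everywhere by analytic continuation. Thus
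\[
(\partial_t+v\cdot\nabla_x)f_0=\cL_\Omega f_1,
\]
where $f_1$ and $\partial_tf_1$ are bounded and holomorphic with values in $X_1$. We set
\[
F(t,z)=f_0(t,z)+f_L(t/\eps,z)=\cG_{t/\eps}\fin(z)+f_0(t,z)-f_0(0,z).
\]
The estimates of this subsection hold for $0\le t\le\delta$ and $|y|<2\delta$. Proposition \ref{relax} gives $\|f_L(\tau,z)\|_0\le Ce^{-\gamma\tau}$. By Cauchy's estimate, $F$ and $f_0$ stay as close to $\cK_b$ as we wish if $\delta$ is small. There $\mathrm dN$ is bounded and Lipschitz, so that
\begin{equation}\label{close}
\|\mathrm dQ(F)-\cL_\Omega\|_{X_0\to X_{-1}}\le Ce^{-\gamma t/\eps}.
\end{equation}

The residual $E=\eps^{-1}Q(F)-(\partial_t+v\cdot\nabla_x)F$ is
\[
E=-\cL_\Omega f_1-v\cdot\nabla_xf_L+\eps^{-1}\big\{Q(f_0(t)+f_L)-Q(f_0(0)+f_L)\big\},
\]
where $f_L$ is evaluated at $t/\eps$. Since $\mathrm dQ(f_0)\partial_tf_0=0$, the term in braces equals
\[
\int_0^t\big(\mathrm dN(f_0(s)+f_L)-\mathrm dN(f_0(s))\big)\partial_tf_0(s)\dd s,
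\]
which is $O(te^{-\gamma t/\eps})$ in $X_{-1}$. Together with \eqref{close}, this gives
\begin{equation}\label{res}
\|E+\mathrm dQ(F)f_1\|_{-1}\le Ce^{-\gamma t/(2\eps)} .
\end{equation}

For fixed $z$, let $\cU(t,s;z)$ be the evolution operator of the equation $\eps\partial_tg=\mathrm dQ(F(t,z))g$, which contains no transport. We put $\cI S(t,z)=\int_0^t\cU(t,s;z)S(s,z)\dd s$.

\begin{lemma}\label{prop}
The operators $\cU(t,s;z)$, $0\le s\le t\le\delta$, are holomorphic in $z$ and bounded in $X_{-1}$, uniformly in all the variables and in $\eps$. Moreover, $\|E\|_{-1}\le C$ and $\|\cI E\|_{-1}\le C\eps$.
\end{lemma}

\begin{proof}
We construct $\cU$ by iterating Duhamel's formula around $e^{-(t-s)A/\eps}$. By \eqref{interp} the series converges and is holomorphic in $z$. For $t-s\le\eps\tau_0$ it is bounded by $C$ in $X_{-1}$, and by $C(\eps/(t-s))^{1/2}$ from $X_{-1}$ to $X_0$.

Let $s_n=n\eps\tau_0$ and $\Omega_n=\Omega(s_n,z)$. Duhamel's formula around $\cL_{\Omega_n}$, the bound on $\partial_t\Omega$ and \eqref{close} give
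\[
\|\cU(s_{n+1},s_n;z)-e^{\tau_0\cL_{\Omega_n}}\|_{X_{-1}\to X_{-1}}\le C(\eps+2^{-n}).
\]
The norms $p_n(g)=\|P_{\Omega_n}g\|_{-1}+\|(I-P_{\Omega_n})g\|_{-1}$ are uniformly equivalent to $\|\cdot\|_{-1}$, and $p_{n+1}\le(1+C\eps)p_n$. By Proposition \ref{spec}, $e^{\tau_0\cL_{\Omega_n}}$ does not increase $p_n$. Hence
\[
p_{n+1}\big(\cU(s_{n+1},s_n;z)g\big)\le(1+C\eps+C2^{-n})\,p_n(g).
\]
There are at most $\delta/(\eps\tau_0)$ steps, so the product of these factors is bounded. This proves the first assertion. Duhamel's formula applied to $f_1$ reads
\[
\cI\big(\mathrm dQ(F)f_1\big)=\eps\big(\cU(t,0)f_1(0)-f_1(t)+\cI\partial_tf_1\big),
\]
and the second assertion follows from \eqref{res}.
\end{proof}

\subsection{The linearized problem}

Fix an integer $m>d/2$. Let $\|g\|_{j,y}$ be the supremum over $x_0\in\R^d$ of the norms $|g(\cdot+iy)|_j$ with weight $w=\varphi(\cdot-x_0)$. It is equivalent to the uniformly local $H^m(X_j)$ norm on the plane $\im z=y$, and it controls the supremum norm. For $\Lambda\ge1$, let $\omega(t,y)=\delta-\Lambda t-|y|$. Let $\mathcal E_j$ be the Banach space of continuous $X_j$-valued functions on $\{t\ge0,\ \omega>0\}$, holomorphic in $z$, such that
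\[
[g]_j=\sup_{t\ge0,\ \omega(t,y)>0}\Big(\|g(t)\|_{j,y}+\omega(t,y)^{1/2}\|\nabla_xg(t)\|_{j,y}\Big)<\infty .
\]
The scalar version of this space is an algebra, and the $\mathcal E_j$ are modules over it. For a function which is holomorphic in $|y|<2\delta$, the norm $[\,\cdot\,]_j$ is controlled by the supremum norm on that strip. The constants in these statements, and all those below, are independent of $\Lambda$ and $\eps$.

\begin{proposition}\label{lin}
If $\Lambda$ is large enough, then for every $S\in\mathcal E_{-1}$ the problem
\[
\partial_tR+v\cdot\nabla_xR=\eps^{-1}\mathrm dQ(F)R+S,\qquad R(0)=0,
\]
has a solution $R=\mathcal RS\in\mathcal E_0$, depending linearly on $S$, and
\begin{equation}\label{linest}
[R]_0\le C[\cI S]_{-1}+C\eps[S]_{-1}\le C(\Lambda^{-1}+\eps)[S]_{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{energy} gives a solution on each plane $\im z=y$, as long as $\omega>0$, and this solution is smooth in $x$. Applying \eqref{en} to difference quotients shows that it is differentiable in $y$. The functions $(\partial_{x_k}+i\partial_{y_k})R$ solve the homogeneous problem, so $R$ is holomorphic.

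We use \eqref{en} at the orders $m$ and $m+1$, and we note that $\omega(t,y)\le\omega(s,y)$ for $s\le t$. Gronwall's lemma first gives $[R]_0\le Ce^{C/\eps}[S]_{-1}<\infty$. Since $|R|_0\le|R|_1$, \eqref{en} also gives
\[
|R(t)|_0\le C\sup_{s\le t}\big(|R(s)|_{-1}+\eps|S(s)|_{-1}\big),
\]
and therefore
\begin{equation}\label{up}
[R]_0\le C[R]_{-1}+C\eps[S]_{-1}.
\end{equation}

To estimate the weak norm we treat transport as a source and write $R=\cI S-\cI(v\cdot\nabla_xR)$. By Lemma \ref{prop} and Cauchy's estimate, each $x$-derivative of $\cU$ is bounded in $X_{-1}$ for $|y|\le\delta$. As $t\le\delta/\Lambda$, this gives $[\cI S]_{-1}\le C\Lambda^{-1}[S]_{-1}$. Cauchy's formula on circles of radius $\omega/2$ gives $\|\nabla_x^2R(s)\|_{0,y}\le C\omega(s,y)^{-3/2}[R]_0$. Moreover,
\[
\int_0^t\omega(s,y)^{-1/2}\dd s\le\frac2\Lambda,\qquad\int_0^t\omega(s,y)^{-3/2}\dd s\le\frac2\Lambda\,\omega(t,y)^{-1/2}.
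\]
Since $v_i$ is bounded from $X_0$ to $X_{-1}$, we obtain $[\cI(v\cdot\nabla_xR)]_{-1}\le C\Lambda^{-1}[R]_0$. For large $\Lambda$ this term is absorbed by the left-hand side of \eqref{up}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

The function $f^\eps=F+R$ solves \eqref{kin} if
\begin{equation}\label{fix}
R=\mathcal RE+\eps^{-1}\mathcal R\,\cN(R),
\end{equation}
where $\cN(R)=N(F+R)-N(F)-\mathrm dN(F)R$, that is,
\[
\cN(R)=-\big(\Omega[F+R]-\Omega[F]\big)\cdot\nabla_vR-\big(\Omega[F+R]-\Omega[F]-\mathrm d\Omega(F)R\big)\cdot\nabla_vF .
\]
Expand $\Omega[F+R]$ in powers of $J[R]\in\CC^d$. The coefficients of order $n$ are holomorphic and bounded by $C^{n+1}$ for $|y|<2\delta$. The algebra property then gives, for $R,R'$ in a fixed small ball of $\mathcal E_0$,
\begin{equation}\label{quad}
[\cN(R)-\cN(R')]_{-1}\le C([R]_0+[R']_0)[R-R']_0 .
\end{equation}
By Lemma \ref{prop} and the first inequality in \eqref{linest}, $[\mathcal RE]_0\le C_*\eps$. On the ball $[R]_0\le2C_*\eps$, the right-hand side of \eqref{fix} has Lipschitz constant at most $CC_*(\Lambda^{-1}+\eps)$. We choose $\Lambda$ large and $\eps_0$ small, so that this number is at most $1/2$. Then \eqref{fix} has a solution in the ball. With $T=\delta/(2\Lambda)$, we have $\|R(t,z)\|_0\le C\eps$ for $t\le T$ and $|y|<\delta/2$. Cauchy's estimate gives \eqref{est}.

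For real $z$ the iterates are real, so $f^\eps$ is a solution of \eqref{kin}. It stays close to $\cK_b$, hence it is bounded in $X_0$ and its flux is bounded away from zero. Uniqueness follows from Lemma \ref{stab}. Finally, $f^\eps$ solves a linear Fokker-Planck equation with the bounded real drift $\Omega[f^\eps]$. The computation of Lemma \ref{energy}, with $m=0$ and the negative part of $f^\eps$ as test function, shows that $f^\eps\ge0$. \qed

\section{Instability of the equilibria}\label{inst}

In this section $\Omega=e_1$, $M=M_{e_1}$, $\cL=\cL_{e_1}$, $P=P_{e_1}$ and $\psi=\psi_{e_2}$. By uniqueness, $\psi$ is odd in $v_2$ and even in $v_3,\dots,v_d$. We denote by $B_R$ the ball of radius $R$ centered at the origin.

\subsection{Construction of the potential}

We place a high barrier around a small ball of velocities. The particles inside are almost at rest, and they are exchanged only slowly with the others. A model with moving and resting particles was studied in \cite{Nav}. The long wave expansion below is of the kind used in \cite{EP} for the Boltzmann equation.

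\begin{proposition}\label{unst}
There are $V\in C_c^\infty((0,\infty))$ and $k\in\R^d\setminus\{0\}$ such that $\cL-ik\cdot v$ has an eigenvalue with positive real part.
\end{proposition}

\begin{proof}
Let $\chi\ge0$ be smooth, positive exactly on $(1,3)$, nondecreasing on $[1,2]$ and nonincreasing on $[2,3]$. We take $V(r)=K\chi(r/r_0)$ with $r_0\le1/4$ and $K>0$. Then $M$ is a multiple of $Ge^{-V/\sigma}$, where $G=e^{-|v-e_1|^2/(2\sigma)}$, and the factor lies between two positive constants. In this proof $C$ depends only on $d$ and $\sigma$.

\medskip\noindent\emph{Step 1. Uniform Poincar\'e inequalities.}
Let $\av h_0$ and $\av h_1$ be the averages of $h$ for the measure $G\dd v$ on $B_{r_0}$ and on $\R^d\setminus B_1$. For $r_0\le R\le3r_0$,
\[
\int_{B_R}|h-\av h_0|^2G\le C\int_{B_R}|\nabla h|^2G,\qquad
\int_{B_R^c}|h-\av h_1|^2G\le C\int_{B_R^c}|\nabla h|^2G .
\]
The first is the Poincar\'e inequality in a ball. For the second, extend $h$ to $B_R$ so that its Dirichlet integral there is controlled by that on $B_{2R}\setminus B_R$, with a scale invariant constant. Then apply the Gaussian Poincar\'e inequality.

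Up to null sets, the superlevel sets of $e^{-V/\sigma}$ are balls $B_R$ of this type inside $B_{2r_0}$, and sets $B_R^c$ outside. Integrating over the levels gives
\begin{equation}\label{P}
\int_{B_{2r_0}}|h-\av h_0|^2M+\int_{B_{2r_0}^c}|h-\av h_1|^2M\le C\av{|\nabla h|^2}.
\end{equation}
If $h$ is odd in $v_2$, then
\begin{equation}\label{odd}
\av{(1+|v|^2)h^2}\le C\av{|\nabla h|^2},\qquad \int_{B_R}h^2M\le CR^2\int_{B_R}|\nabla h|^2M\quad(R\le1).
\end{equation}
Indeed, both averages in \eqref{P} vanish, and the weight $|v|^2$ is obtained as in Lemma \ref{spaces} after a cutoff, because $V=0$ for $|v|\ge3/4$. The second inequality follows from the Poincar\'e inequality on each sphere $|v|=r$, where $V$ is constant.

\medskip\noindent\emph{Step 2. The coefficients.}
Let $h=\psi-v_2$ and $\ell(\phi)=\av{v_2\phi}-\sigma\av{\partial_{v_2}\phi}$. Then $\sigma\av{|\nabla h|^2}=\ell(h)$, and $\ell(\phi)=0$ if $\phi$ vanishes on $B_{3r_0}$. Take a cutoff $\zeta$ equal to $1$ on $B_{3r_0}$, supported in $B_{4r_0}$, with $|\nabla\zeta|\le C/r_0$. By \eqref{odd},
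\[
\sigma\av{|\nabla h|^2}=\ell(\zeta h)\le Cr_0^{d/2}\av{|\nabla h|^2}^{1/2}.
\]
Thus $\av{(1+|v|^2)h^2}+\av{|\nabla h|^2}\le Cr_0^d$. It follows that $c_1\to1$, $c_2\to1$ and $\av{v_2\psi}\to\sigma$ as $r_0\to0$, uniformly in $K$.

We now put
\[
p=\av{v_1}_0,\qquad q=\frac{\av{v_2\psi}_0}{\av{v_2\psi}} .
\]
The integral of $(v_1\partial_{v_2}-v_2\partial_{v_1})(v_2G)$ over $B_{r_0}$ vanishes. Hence $p=\av{v_2^2}_0/\sigma$, a number in $(0,r_0^2/\sigma)$ which does not depend on $K$.

Let $K\to\infty$ with $r_0$ fixed. The $M$-measure of the shell $B_{3r_0}\setminus B_{r_0}$ tends to zero, while $\av{|\nabla\psi|^2}$ stays bounded. Test $\cA\psi=v_2$ with $\phi\in C_c^\infty(B_{3r_0})$. The contribution of the shell tends to zero, so every weak limit $\psi_*$ of $\psi$ in $H^1(B_{r_0})$ satisfies $\sigma\av{\nabla\psi_*\cdot\nabla\phi}_0=\av{v_2\phi}_0$. By density we may take $\phi=\psi_*$, and \eqref{odd} gives $\av{v_2\psi_*}_0\le Cr_0^2\av{v_2^2}_0$. Therefore $\limsup_{K\to\infty}q\le Cr_0^2p$ for small $r_0$. We fix $r_0$ so small that, for all large $K$,
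\begin{equation}\label{choice}
c_1,c_2\in[3/4,5/4],\qquad p<1/2,\qquad q\le p/5 .
\end{equation}

\medskip\noindent\emph{Step 3. Long waves.}
Set
\[
s=\frac p2,\qquad\theta=\Big(\frac{(c_1-s)(c_2-s)}{\sigma c_1}\Big)^{1/2},\qquad n=e_1+\theta e_2 .
\]
The basis $M,v_2M,\dots,v_dM$ of $\ker\cL$ is dual to the collision invariants $1$ and $\psi_{e_j}/\av{v_2\psi}$, $j\ge2$. By \eqref{c12} and parity, the matrix of $P(n\cdot v)P$ in this basis consists of the blocks
\[
\begin{pmatrix}c_1&\theta\sigma c_1\\ \theta&c_2\end{pmatrix}\qquad\text{and}\qquad c_2I_{d-2}.
\]
So $s$ is a simple eigenvalue. Its right eigenvector is $h_0M$ and its left eigenvector is the collision invariant $h_0^*$, where
\[
h_0=v_2-\frac{\theta\sigma c_1}{c_1-s},\qquad h_0^*=\frac\psi{\av{v_2\psi}}-\frac\theta{c_1-s},\qquad\av{h_0^*h_0}=1+\frac{\theta^2\sigma c_1}{(c_1-s)^2}>0 .
\]
Let $u=(n\cdot v-s)h_0$ and $u^*=(n\cdot v-s)h_0^*$. Then $\av u=\av{u^*}=0$, and $\av{u^*v_j}=0$ for $j\ge2$.

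For small $\kappa$, let $P(\kappa)$ be the Riesz projection of $\cL-i\kappa n\cdot v$ along a small circle around zero. Since $\cL P=0$, the finite rank operator $\kappa^{-1}(\cL-i\kappa n\cdot v)P(\kappa)$ is holomorphic at $\kappa=0$, with value $-iP(n\cdot v)P$; this is the reduction process of \cite[II.2.3]{Kato}. Consequently $\cL-i\kappa n\cdot v$ has a holomorphic eigenvalue and eigenvector
\[
\lambda(\kappa)=-is\kappa+\lambda_2\kappa^2+O(\kappa^3),\qquad (h_0+\kappa h_1+\kappa^2h_2+\cdots)M\in X_1 .
\]
Identifying powers of $\kappa$, we get
\[
\cL(h_1M)=iuM,\qquad\cL(h_2M)=\big(i(n\cdot v-s)h_1+\lambda_2h_0\big)M .
\]
By Lemma \ref{agmon}, $h_1M$ and $h_2M$ lie in $\cS$. By \eqref{fact}, $h_1+i\cA^{-1}u$ is a combination of $1,v_2,\dots,v_d$. Integrating the second equation against $h_0^*$ therefore yields
\begin{equation}\label{visc}
\lambda_2\av{h_0^*h_0}=-\av{u^*\cA^{-1}u}.
\end{equation}

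\medskip\noindent\emph{Step 4. The sign.}
Let $0<\mu_1\le\mu_2\le\cdots$ be the nonzero eigenvalues of $\cA$. By \eqref{P} and the min-max principle, $\mu_2\ge1/C$. A fixed smooth test function, equal to $1$ on $B_{r_0}$ and to $0$ outside $B_{3r_0}$, shows that $\mu_1\to0$ as $K\to\infty$.

Let $m_0=\int_{B_{r_0}}M$, which converges to a number in $(0,1)$. By \eqref{P}, the normalized eigenfunction associated with $\mu_1$ is within $o(1)$, in $L^2(M\dd v)$, of a function which is constant on $B_{2r_0}$ and on its complement. It has mean zero and the measure of the shell tends to zero, so it equals
\[
\pm\frac{\mathbf 1_{B_{r_0}}-m_0}{\sqrt{m_0(1-m_0)}}+o(1).
\]
By Step 2, $u$ and $u^*$ are bounded in $L^2(M\dd v)$. Expanding in eigenfunctions gives
\[
\mu_1\av{u^*\cA^{-1}u}=\frac{m_0}{1-m_0}\av{u^*}_0\av u_0+o(1).
\]
By parity and \eqref{choice},
\[
\av u_0=\theta\sigma\,\frac{s(c_1-p)}{c_1-s}\ge\frac{\theta\sigma p}{10},\qquad
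\av{u^*}_0=\theta\Big(q-\frac{p-s}{c_1-s}\Big)\le-\frac{\theta p}5,
\]
and $\theta\ge1/C$. Hence \eqref{visc} gives $\lambda_2>0$ for large $K$. We fix such a $K$ and take $k=\kappa n$ with $\kappa>0$ small.
\end{proof}

\subsection{Nonlinear instability}

We keep these $V$ and $k$, and we consider the equation with $\eps=1$ for functions of $\xi=k\cdot x\in\mathbb T=\R/2\pi\mathbb Z$. From now on $Y_j=H^1(\mathbb T;X_j)$.

\begin{proposition}\label{nonlin}
There are $\nu,\eta_1>0$, an integer $l\ne0$ and $g\in C_c^\infty(\R^d)$ with the following property. For all small $a>0$ there is a solution $M+u_a(\tau,\xi,v)$ on an interval $[0,\tau_a]$, such that
\[
u_a(0)=a\re(e^{il\xi}g),\qquad\|u_a(\tau_a)\|_{L^1(\mathbb T\times\R^d)}\ge\eta_1,\qquad\tau_a\le\nu^{-1}\log(1/a).
\]
Moreover, $\tau_a\to\infty$ as $a\to0$, the $u_a$ are uniformly bounded in $Y_0$, and $|J[M+u_a]|\ge c_1/2$.
\end{proposition}

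\begin{proof}
The linearized equation defines a strongly continuous semigroup on $Y_0$. Its generator $\cT$ is the direct sum of the operators $\cT_l=\cL-il\,k\cdot v$, $l\in\mathbb Z$, realized in $X_0$. Each of them has compact resolvent.

We claim that $\|g\|_0\le\|(\lambda-\cT_l)g\|_0$ if $\re\lambda\ge0$ and $|\lambda|+|l|$ is large. Otherwise there are sequences with $\re\lambda_j\ge0$, $|\lambda_j|+|l_j|\to\infty$, $\|g_j\|_0=1$ and $\|(\lambda_j-\cT_{l_j})g_j\|_0\le1$. The real part of the scalar product with $g_j$ shows that $g_j$ is bounded in $X_1$. So a subsequence converges in $X_0$ to some $g_*\ne0$, and $(\lambda_j+il_jk\cdot v)g_j$ is bounded in $X_{-1}$. Dividing by $|\lambda_j|+|l_j|$ and passing to the limit, we get $(\lambda_*+il_*k\cdot v)g_*=0$ with $|\lambda_*|+|l_*|=1$. This is impossible.

Thus the spectrum of $\cT$ in $\re\lambda\ge0$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the resolvent is bounded in this half-plane away from them. Let $\nu>0$ be their largest real part. Let $n_0+1$ be the largest size of a Jordan block on the line $\re\lambda=\nu$, and put $\Gamma(\tau)=(1+\tau)^{n_0}e^{\nu\tau}$.

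The Gearhart-Pr\"uss theorem \cite{Pru} states that a strongly continuous semigroup on a Hilbert space is $O(e^{\nu'\tau})$ if the resolvent of its generator exists and is bounded for $\re\lambda>\nu'$. It applies, with some $\nu'<\nu$, on the spectral complement of the eigenvalues with real part $\nu$. Denoting their spectral projections by $P^\lambda$, we get in operator norm, as $\tau\to\infty$,
\[
\Gamma(\tau)^{-1}e^{\tau\cT}=\frac1{n_0!}\sum_{\re\lambda=\nu}e^{i\tau\im\lambda}(\cT-\lambda)^{n_0}P^\lambda+o(1).
\]
The mode $l=0$ does not contribute, because $\cL$ has no unstable eigenvalue. By density we can choose $u_0=\re(e^{il\xi}g)$, with $l\neq0$ and $g\in C_c^\infty$, so that not all the $(\cT-\lambda)^{n_0}P^\lambda u_0$ vanish. The nonzero ones are linearly independent. Hence
\[
\|e^{\tau\cT}\|\le C\Gamma(\tau)\quad\text{for all }\tau\geq0,\qquad\|e^{\tau\cT}u_0\|_{L^1}\ge c\,\Gamma(\tau)\quad\text{for large }\tau .
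\]

The perturbation must solve $\partial_\tau u=\cT u+\cN(u)$, where $\cN$ is defined as before with $F=M$. It satisfies the analogue of \eqref{quad} from $Y_0$ to $Y_{-1}$. Suppose that $\|S(\tau)\|_{Y_{-1}}\le\Gamma(\tau)^2$. Splitting $S$ over unit time intervals and using Lemma \ref{energy} on each of them, we see that the solution of $\partial_\tau u=\cT u+S$, $u(0)=0$, satisfies
\[
\|u(\tau)\|_{Y_0}\le C\sum_{0\le j\le\tau}\Gamma(\tau-j)\Gamma(j)^2\le C\Gamma(\tau)^2 .
\]
Define $\tau_a$ by $a\Gamma(\tau_a)=\eta$, with $\eta<1$ small and independent of $a$. The contraction principle, in a ball of radius $Ca$ for the norm $\sup_{\tau\le\tau_a}\|u(\tau)\|_{Y_0}/\Gamma(\tau)$, gives a real solution with
\[
\|u_a(\tau)-ae^{\tau\cT}u_0\|_{Y_0}\le Ca^2\Gamma(\tau)^2 .
\]
Thus $\|u_a\|_{Y_0}\le C\eta$ and $\|u_a(\tau_a)\|_{L^1}\ge c\eta-C\eta^2$. It remains to fix $\eta$ small enough.
\end{proof}

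\begin{remark}
Take $a=e^{-\delta/\eps}$. The periodic solutions $M+u_a(t/\eps,k\cdot x/\eps,v)$ have data which converge to $M$ exponentially fast on the strip $|y|<\delta/(2|lk|)$. They move away from $M$ by the time $\delta/\nu$, although the fluid solution is constant. For this potential, and for data depending on $\eps$, neither analyticity nor preparation to all orders gives convergence on the whole lifespan of the fluid solution.
\end{remark}

\subsection{Proof of Theorem \ref{T3}}

Let $\zeta\in C_c^\infty(B_2)$ be real, equal to $1$ on $B_1$, and of Gevrey class $s$ for every $s>1$, see \cite[Section 1.3]{Hor}. We set
\[
L_j=4^{-j},\qquad x_j=4L_je_1,\qquad\eps_j=2^{-j^2},\qquad a_j=e^{-L_j^2/\eps_j},
\]
and
\[
\fin(x,v)=M(v)+\sum_{j\ge j_0}a_j\,\zeta\Big(\frac{x-x_j}{L_j}\Big)\re\big(e^{il\,k\cdot(x-x_j)/\eps_j}g(v)\big).
\]
The terms have disjoint supports, which do not meet $\{x=0\}$.

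Let $s>1$. For large $j$, the quantity $L_j^2/\eps_j$ exceeds both $\eps_j^{-1/s}$ and $L_j^{-1/(s-1)}$. Hence
\[
a_j^{1/3}\eps_j^{-n}\le C^{n+1}(n!)^s,\qquad a_j^{1/3}L_j^{-n}\le C^{n+1}(n!)^{s-1}\qquad\text{for all }j,n .
\]
So the $j$-th term is $a_j^{1/3}$ times a product of two functions which are bounded, uniformly in $j$, in the Gevrey class $2s-1$ in $x$. Since $\sum a_j^{1/3}<\infty$ and $s>1$ is arbitrary, $\fin$ has the stated regularity. As $g$ has compact support and $\cF(M)<0$, the datum is nonnegative and satisfies \eqref{suff} if $j_0$ is large.

Let $t_j=\eps_j\tau_{a_j}$. Then $t_j\le L_j^2/\nu$ and $t_j/\eps_j\to\infty$. The function
\[
\tilde f_j(t,x,v)=M(v)+u_{a_j}\big(t/\eps_j,\,k\cdot(x-x_j)/\eps_j,\,v\big)
\]
solves the equation in \eqref{kin} with $\eps=\eps_j$ on $[0,t_j]$. Its initial value equals $\fin$ for $|x-x_j|\le L_j$. Let $f^{\eps_j}$ be any solution with datum $\fin$. In the variable $x'=(x-x_j)/\eps_j$, Lemma \ref{stab} gives
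\[
\int\varphi(x')^2\,\|(f^{\eps_j}-\tilde f_j)(t_j,x_j+\eps_jx')\|_0^2\dd x'\le C\exp\Big(\frac{CL_j^2-L_j}{\eps_j}\Big)\longrightarrow0 .
\]
Fix a cube in the variable $x'$ which has an edge parallel to $k$, of length $2\pi/|k|$. On this cube the average of $\|\tilde f_j(t_j)-M\|_{L^1(\dd v)}$ is at least $\eta_1/(2\pi)$. For large $j$, the average of $\|f^{\eps_j}(t_j)-M\|_{L^1(\dd v)}$ is therefore at least $\eta_0=\eta_1/(4\pi)$. In the variable $x$, the cube lies in the ball of radius $R_j=5L_j$ for large $j$. Discarding finitely many indices completes the proof. \qed

\begin{thebibliography}{99}
\small

\bibitem{ABCD} P. Aceves-S\'anchez, M. Bostan, J. A. Carrillo, P. Degond, Hydrodynamic limits for kinetic flocking models of Cucker-Smale type, Math. Biosci. Eng. 16 (2019), arXiv:1901.11132.

\bibitem{BF} \'E. Bouin, A. Frouvelle, Quantitative stability of constant equilibria in a non-linear alignment model of self-propelled particles, arXiv:2604.05927.

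\bibitem{Caf80} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, Comm. Pure Appl. Math. 33 (1980).

\bibitem{Caf90} R. E. Caflisch, A simplified version of the abstract Cauchy-Kowalewski theorem with weak singularities, Bull. Amer. Math. Soc. 23 (1990).

\bibitem{DFL} P. Degond, A. Frouvelle, J.-G. Liu, Phase transitions, hysteresis, and hyperbolicity for self-organized alignment dynamics, Arch. Ration. Mech. Anal. 216 (2015).

\bibitem{DM} P. Degond, S. Motsch, Continuum limit of self-driven particles with orientation interaction, Math. Models Methods Appl. Sci. 18 (2008).

\bibitem{DY} P. Degond, T. Yang, Diffusion in a continuum model of self-propelled particles with alignment interaction, Math. Models Methods Appl. Sci. 20 (2010).

\bibitem{EP} R. S. Ellis, M. A. Pinsky, The first and second fluid approximations to the linearized Boltzmann equation, J. Math. Pures Appl. 54 (1975).

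\bibitem{FKM} A. Figalli, M.-J. Kang, J. Morales, Global well-posedness of the spatially homogeneous Kolmogorov-Vicsek model as a gradient flow, Arch. Ration. Mech. Anal. 227 (2018).

\bibitem{Gre} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000).

\bibitem{GS} Y. Guo, W. A. Strauss, Instability of periodic BGK equilibria, Comm. Pure Appl. Math. 48 (1995).

\bibitem{HH} D. Han-Kwan, M. Hauray, Stability issues in the quasineutral limit of the one-dimensional Vlasov-Poisson equation, Comm. Math. Phys. 334 (2015).

\bibitem{Hen} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem{JLZ20} N. Jiang, Y.-L. Luo, T.-F. Zhang, Coupled self-organized hydrodynamics and Navier-Stokes models: local well-posedness and the limit from the self-organized kinetic-fluid models, Arch. Ration. Mech. Anal. 236 (2020).

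\bibitem{JLZ} N. Jiang, Y.-L. Luo, T.-F. Zhang, From kinetic flocking model of Cucker-Smale type to self-organized hydrodynamic model, arXiv:2302.05700.

\bibitem{JXZ} N. Jiang, L. Xiong, T.-F. Zhang, Hydrodynamic limits of the kinetic self-organized models, SIAM J. Math. Anal. 48 (2016).

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

\bibitem{MSW} S. Merino-Aceituno, C. Schmeiser, R. Winter, Stability of equilibria of the spatially inhomogeneous Vicsek-BGK equation across a bifurcation, arXiv:2404.00347.

\bibitem{Nav} L. Navoret, A two-species hydrodynamic model of particles interacting through self-alignment, arXiv:1401.1379.

\bibitem{Nis} T. Nishida, Fluid dynamical limit of the nonlinear Boltzmann equation to the level of the compressible Euler equation, Comm. Math. Phys. 61 (1978).

\bibitem{Pru} J. Pr\"uss, On the spectrum of $C_0$-semigroups, Trans. Amer. Math. Soc. 284 (1984).

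\bibitem{UA} S. Ukai, K. Asano, The Euler limit and initial layer of the nonlinear Boltzmann equation, Hokkaido Math. J. 12 (1983).

\end{thebibliography}

\end{document}
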